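\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\title{Almost sure regularity of passive scalars and of the stochastic flow\\ in the critical Kraichnan model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure Sobolev regularity of a scalar transported by the critical Kraichnan field on $\R^d$, $d\ge2$. For data in $W^{1,p}$ with $1\le p\le d$, the threshold is explicit at every time and agrees with the threshold in mean. For large $p$ the two thresholds differ. We also find the leading short-time behaviour of the H\"older exponent of the flow, and bound this exponent from both sides at all times.
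\end{abstract}

\section{Introduction}

In the Kraichnan model, a passive scalar on $\R^d$, $d\ge 2$, obeys
\begin{equation}\label{transport}
d\theta+\circ\, dW\cdot\nabla\theta=0,\qquad \theta_0=f,
\end{equation}
where $W$ is a centered Gaussian vector field with $\E[W_t(x)\otimes W_s(y)]=(t\wedge s)Q(x-y)$. We take
\begin{equation}\label{cov}
Q(x)=(2\pi)^{-d/2}\int_{\R^d}\frac{P_\xi\cos(\xi\cdot x)}{(1+|\xi|^2)^{(d+2)/2}}\,d\xi,
\qquad P_\xi=\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}.
\end{equation}
This is the critical case, which separates smooth from rough transport. The field is log-Lipschitz, it generates a flow $\Phi_t$ of volume-preserving homeomorphisms, and $\theta_t=f\circ\Phi_t^{-1}$. Put
\[
\kappa=\frac{d-1}{2^{d/2}\,d(d+2)\,\Gamma(d/2)},\qquad a=\kappa d,\qquad
\gamma_t(p)=\frac{dp}{(p+d)e^{at}-p}.
\]

Bagnara and Grotto \cite[Theorem 1.3]{BG} proved that, for nonzero $f\in H^1$ and $t>0$, the mean $\E\|\theta_t\|_{H^\sigma}^2$ is finite exactly when $\sigma<\gamma_t(2)/2$. An infinite mean can be caused by rare realizations, so their theorem leaves open how regular $\theta_t$ actually is. Its lower bound does not exclude that almost every realization is as smooth as $f$.

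We settle this question in every dimension. Almost surely, $\theta_t\in H^\sigma$ if and only if $\sigma<\gamma_t(2)/2$. More generally, the almost sure threshold in $W^{\sigma,p}$ is $\gamma_t(p)/p$ for $1\le p\le d$ and all $t$, and for every $p\geq1$ when $t$ is small (Theorem \ref{sobolev}). Some restriction on $p$ is necessary: for fixed $t$ and large $p$, almost every realization is strictly more regular than the mean indicates (Corollary \ref{freeze}).

We then show that the H\"older exponent of $\Phi_t$ is almost surely
\[
1-2\sqrt{at}+O(t)\qquad\text{as } t\to0,
\]
and that for large $t$ it lies between constant multiples of $e^{-(3+2\sqrt2)at}$ and $e^{-at}$ (Theorem \ref{holder}). We do not determine this exponent exactly at a fixed time, nor the value of $p$ at which the two Sobolev thresholds separate.

The model goes back to Kraichnan \cite{Kr}, and its flows were studied systematically by Le Jan and Raimond \cite{LJR}. For rougher fields, regularity in mean square was obtained in \cite{GGM}. Critical flows appear as Brownian motions on groups of homeomorphisms in the work of Malliavin \cite{Ma} on the circle, and of Cruzeiro, Flandoli and Malliavin \cite{CFM} on the torus. They were constructed on spheres by Fang and Zhang \cite{FZ}, and on $\R^d$ by Luo \cite{Luo}. On the circle, Airault and Ren \cite{AR} obtained an explicit H\"older estimate from two-point moments. Estimates with a regularity index that decreases in time originate with Bahouri and Chemin \cite{BC}.

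Our proof treats the Sobolev seminorm of $\theta_t$ as a multiplicative chaos in the sense of Kahane \cite{Ka}, indexed by pairs of nearby points. Each pair carries an exponential martingale, whose exponent solves a Riccati equation backward from time $t$. For $p=2$ this is the equation found in \cite{BG}. We use a truncated second moment, following the idea of Berestycki \cite{Be}. The new difficulty is that the noise shared by two pairs depends on their distance and orientations, and these are moved by the same noise. We therefore truncate at a frequency that follows this distance. This leads to a second Riccati equation, which has an invariant region when $p\le d$.

To our knowledge, no almost sure loss of Sobolev regularity, and no upper bound on the H\"older exponent, had been established for this flow.

\section{Pairs of points under the flow}

We use two known facts. The It\^o equation
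\[
\Phi_{s,t}(x)=x+\int_s^t W(dr,\Phi_{s,r}(x))
\]
has a unique strong solution, which is a stochastic flow of homeomorphisms of $\R^d$ \cite[Theorem 1]{Luo}. Almost surely this flow preserves Lebesgue measure \cite[Proposition 2.1]{BG}. We write $\Phi_t=\Phi_{0,t}$, and $(\F_t)$ for the filtration of $W$. By uniqueness, the flow has independent stationary increments, and it inherits the translation and rotation invariance of $W$.

\begin{lem}\label{reversal}
For each $t$, the maps $\Phi_t^{-1}$ and $\Phi_t$ have the same law.
\end{lem}

The proof is in the appendix. The lemma allows us to study $f\circ\Phi_t$ in place of $\theta_t$.

For $-\infty\le j<k\le\infty$, let $W^{j,k}$ be the part of $W$ with frequencies $e^j<|\xi|\le e^k$. Disjoint bands give independent fields. For a pair $I=(x,y)$ of distinct points, set
\[
z_s^I=\Phi_s(y)-\Phi_s(x),\qquad \rho^I_s=|z^I_s|,\qquad
\ell_s^I=\tfrac12\log\bigl(1+(\rho_s^I)^{-2}\bigr)\geq 0,
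\]
\[
M_s^{I;j,k}=\int_0^s\frac{z_r^I\cdot\bigl[W^{j,k}(dr,\Phi_r(y))-W^{j,k}(dr,\Phi_r(x))\bigr]}{(\rho_r^I)^2\,(1+(\rho_r^I)^2)},
\qquad M^I=M^{I;-\infty,\infty}.
\]
Martingales from disjoint bands are orthogonal. We take versions that are jointly measurable in $I$. A prime on a bracket denotes its time derivative.

\begin{lem}\label{brackets}
The following hold, with constants depending only on $d$.
\begin{enumerate}
\item[(i)] $d\ell^I=-dM^I+(-a\ell^I+O(1))\,ds$, and $\la M^I\ra'=2\kappa\ell^I+O(1)$.
\item[(ii)] For $0\le j<k<\infty$, we have $\la M^{I;j,k}\ra'\le2\kappa(k-j)$ and $\la M^{I;-\infty,k}\ra'\le 2\kappa k+C$.
\item[(iii)] Let $I,J$ be two pairs, let $\Delta_s$ be the diameter of $\Phi_s(I\cup J)$, and let $j\ge0$. Then
\[
|\la M^{I;j,\infty},M^J\ra'|\le
\min\bigl\{2\kappa(\log(1/\Delta_s)-j)_++C,\ C(e^j\Delta_s)^{-1/2}\bigr\}.
\]
\end{enumerate}
\end{lem}

This lemma is also proved in the appendix.

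\begin{lem}\label{oscillation}
Let $\ell\ge0$ be a continuous semimartingale on $[0,\delta]$. Suppose that the absolute value of its drift and the derivative of its bracket are at most $C_1(1+\ell)$. Put $\osc=\sup_{s\le\delta}|\ell_s-\ell_0|$. If $3C_1\delta\le1$ and $0\le\eta\le1/8$, then
\[
\E[e^{\eta\osc}\mid\F_0]\le2\exp\bigl(3C_1\eta\delta(1+\ell_0)\bigr).
\]
\end{lem}
\begin{proof}
Let $N$ be the martingale part, and put $\zeta_\pm=\sup_{s\le\delta}(\pm N_s-\frac12\la N\ra_s)$. The exponential supermartingale inequality gives $\PP(\zeta_\pm>r\mid\F_0)\le e^{-r}$. Moreover,
\[
\osc\le\zeta_++\zeta_-+\tfrac32C_1\delta(1+\ell_0+\osc),
\]
so $\osc\le2(\zeta_++\zeta_-)+3C_1\delta(1+\ell_0)$. By the Cauchy--Schwarz inequality, the conditional mean of $e^{2\eta(\zeta_++\zeta_-)}$ is at most $(1-4\eta)^{-1}\le2$.
\end{proof}

We write $\cE(N)=\exp(N-\frac12\la N\ra)$. Whenever this notation is used below, $\la N\ra'$ is bounded by a constant times $1+\sum_I\ell^I$, with at most three pairs in the sum. Lemma \ref{oscillation} and H\"older's inequality give Novikov's condition, conditionally, on each sufficiently short time interval. Hence all these exponentials are true martingales.

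\section{Regularity in mean}

Fix $t>0$ and $p>0$. From now on constants may depend on $d,p,t$. Put $\gamma=\gamma_t(p)$ and $u(s)=\gamma_{t-s}(p)$. Then
\begin{equation}\label{riccati}
u'=\kappa u(u+d),\qquad u(t)=p,\qquad u(0)=\gamma,\qquad 0<u\le p .
\end{equation}

\begin{lem}\label{moments}
Uniformly in $I$ and in the realization,
\[
\cE\Bigl(\int u\,dM^I\Bigr)_t\asymp\exp\bigl(\gamma\ell_0^I-p\ell_t^I\bigr).
\]
In particular, $\E(\rho_t^I\wedge1)^p\asymp(\rho_0^I\wedge1)^\gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{brackets}(i) and \eqref{riccati},
\[
d(-u\ell^I)=u\,dM^I+\bigl((au-u')\ell^I+O(1)\bigr)ds
=u\,dM^I-\tfrac12u^2\,d\la M^I\ra+O(1)\,ds .
\]
Integrate and exponentiate. The second claim follows by taking expectations, since $e^{-\ell}\asymp\rho\wedge1$.
\end{proof}

Write $D_zg=g(\cdot+z)-g$. For $p\ge1$ and $0<\sigma<1$, the space $W^{\sigma,p}$ consists of those $g\in L^p(\R^d)$ for which
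\[
[g]_{\sigma,p}^p=\int_{|z|\le1}\|D_zg\|_p^p\,|z|^{-d-\sigma p}\,dz<\infty.
\]
Thus $W^{\sigma,2}=H^\sigma$. Recall that $g\in W^{\sigma,p}$ implies $\|D_zg\|_p\le C_g(|z|\wedge1)^\sigma$.

Fix $z\neq0$, and let $I=(x,x+z)$. Suppose that $Z^I\geq0$ is a random weight and that the law of $(Z^I,\Phi_t(x)-x,z_t^I)$ does not depend on $x$. By Fubini's theorem, every Borel $F\ge0$ satisfies
\begin{equation}\label{shift}
\E\int Z^I F(\Phi_t(x),z_t^I)\,dx=\E\Bigl[Z^{(0,z)}\int F(y,z_t^{(0,z)})\,dy\Bigr].
\end{equation}

\begin{lem}\label{mean}
Let $p\ge1$.
\begin{enumerate}
\item[(i)] Let $0<q\le p$, and let $g\in L^p$ satisfy $\|D_zg\|_p^p\le C_g(|z|\wedge1)^q$ for all $z$. Then $\E[g\circ\Phi_t]_{\sigma,p}^p<\infty$ whenever $\sigma p<\gamma_t(q)$.
\item[(ii)] Let $f\in W^{1,p}$ be nonzero. Then $\E[f\circ\Phi_t]_{\sigma,p}^p<\infty$ if and only if $\sigma p<\gamma_t(p)$.
\end{enumerate}
\end{lem}
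\begin{proof}
Identity \eqref{shift} with $Z=1$ gives $\E\|D_z(g\circ\Phi_t)\|_p^p=\E\|D_{z_t}g\|_p^p$, where $z_t=z_t^{(0,z)}$. Part (i) now follows from Lemma \ref{moments} with $q$ in place of $p$.

For (ii), let $\chi(r)$ be the mean of $\|D_zf\|_p^p$ over $|z|=r$. This function is continuous and positive, it is comparable to $r^p$ near zero, and it tends to $2\|f\|_p^p$ at infinity. Hence $\chi(r)\asymp(r\wedge1)^p$. If $z$ is uniform on a sphere, the law of $z_t$ is rotation invariant. The spherical mean of $\E\|D_z(f\circ\Phi_t)\|_p^p$ is therefore $\E\chi(|z_t|)\asymp(|z|\wedge1)^\gamma$.
\end{proof}

\section{The almost sure Sobolev threshold}

\begin{thm}\label{sobolev}
Let $t>0$ and $p\ge1$, and assume that
\begin{equation}\label{range}
p\le d\qquad\text{or}\qquad at\,(p+d)^2<d^2.
\end{equation}
Let $f\in W^{1,p}(\R^d)$ be nonzero. Then, almost surely, for every $\sigma\in(0,1)$,
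\[
\theta_t\in W^{\sigma,p}(\R^d)\quad\Longleftrightarrow\quad
\sigma<\frac{d}{(p+d)e^{at}-p}.
\]
\end{thm}

The case $p=2$ is included for all $d\ge2$ and all $t>0$. Lemma \ref{mean} gives the regularity below the threshold. Lemmas \ref{second-riccati}--\ref{concentration} prepare the proof that it fails at the threshold itself. We assume \eqref{range} throughout this section.

\subsection{A second Riccati equation}

Define $b(s,w)=\kappa\bigl[(u(s)+w)^2-dw\bigr]$.

\begin{lem}\label{second-riccati}
The solution of $-w'=b(s,w)$, $w(t)=0$, exists on $[0,t]$ and takes values in $[0,d)$.
\end{lem}
\begin{proof}
Since $b(s,0)>0$, the solution stays nonnegative as $s$ decreases. Suppose $p\le d$, and put $v=u+w$. By \eqref{riccati},
\[
-v'=\kappa\,(v^2-dv-u^2),\qquad v(t)=p\le d.
\]
The right side is negative at $v=d$. Hence $v\le d$, and $w\le d-u<d$.

In the other case of \eqref{range}, we have $b\le\kappa(p+d)^2<d/t$ as long as $0\le w\le d$. So $w$ cannot reach $d$ within time $t$.
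\end{proof}

\subsection{Truncated weights}

Let $\delta=t/N$ for an integer $N$, and put $s_i=i\delta$. Fix $K\ge1$ and $\beta,\beta'>0$. For a pair $I$, define
\[
Z^I=\cE\Bigl(\int u\,dM^{I;K,\infty}\Bigr)_t .
\]
Let $G^I$ be the event that
\begin{equation}\label{good1}
\int_{s_i}^{s_{i+1}}u\,dM^{I;K,K+k}-\int_{s_i}^{s_{i+1}}u^2\,d\la M^{I;K,K+k}\ra\le\delta^2k+\beta
\end{equation}
for all $0\le i<N$ and all integers $k\ge1$, and that
\begin{equation}\label{good2}
\Bigl|\int_0^tu\,dM^{I;-\infty,K}\Bigr|\le\beta'.
\end{equation}
Put $Y^I=Z^I\mathbf 1_{G^I}$.

\begin{lem}\label{first-moment}
For $\eta>0$, there are $\beta$, independent of $K$, and $\beta'$, depending on $K$, such that $\E Y^I\ge1-\eta$ for every $I$. Moreover,
\begin{equation}\label{domination}
Y^I\le C_{K,\beta'}\,(\rho_t^I)^p(\rho_0^I)^{-\gamma}\qquad\text{if }\rho_0^I\le1.
\end{equation}
\end{lem}
\begin{proof}
Work under the probability $Z^I\PP$. By Girsanov's theorem, the left side of \eqref{good1} is an increment of a continuous martingale. Its bracket is at most $2\kappa p^2k\delta$, by Lemma \ref{brackets}(ii). The probability that some inequality \eqref{good1} fails is therefore at most
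\[
N\sum_{k\ge1}\exp\Bigl(-\frac{(\delta^2k+\beta)^2}{4\kappa p^2k\delta}\Bigr)
\le N\sum_{k\ge1}\exp\Bigl(-\frac{\delta^3k+2\delta\beta}{4\kappa p^2}\Bigr),
\]
which tends to zero as $\beta\to\infty$. The integral in \eqref{good2} remains a martingale, by orthogonality, and its bracket is at most $C(K+1)$. This proves the first claim.

Orthogonality also gives $Z^I=\cE(\int u\,dM^I)_t\big/\cE(\int u\,dM^{I;-\infty,K})_t$. On $G^I$ the denominator is bounded below, so \eqref{domination} follows from Lemma \ref{moments}.
\end{proof}

\subsection{The second moment}

\begin{lem}\label{second-moment}
There are $\delta=t/N$ and $w_0<d$, depending only on $d,p,t$, with the following property. Let $I=(x,y)$ and $J=(x',y')$ with $x\ne x'$, and let $R=(x,x')$. Then
\[
\E\Bigl[Y^IZ^J\exp\Bigl(\delta^2\sup_{s\le t}\ell_s^R\Bigr)\Bigr]\le C_\beta\exp(w_0\ell_0^R),
\]
where $C_\beta$ does not depend on $K$, $\beta'$, $I$ or $J$.
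\end{lem}
\begin{proof}
Write $\ell=\ell^R$, $\ell_i=\ell_{s_i}$ and $u_i=u(s_i)$. Let $\osc_i$ be the supremum of $|\ell_s-\ell_i|$ on $[s_i,s_{i+1}]$, and let $\cE_i$ denote a stochastic exponential taken over this interval. In this proof, $C$ is independent of $\delta,\beta,\beta',K,I,J$.

Choose the $\F_{s_i}$-measurable cutoff
\[
k_i=\lceil(\ell_i-K)_+\rceil,\qquad K_i=K+k_i.
\]
Then $K_i\ge\ell_i$ and $k_i\le\ell_i+1$. The factor of $Z^I$ over the $i$th interval splits as
\[
\cE_i\Bigl(\int u\,dM^{I;K,K_i}\Bigr)\,\cE_i\Bigl(\int u\,dM^{I;K_i,\infty}\Bigr),
\]
where the first factor is $1$ if $k_i=0$. On $G^I$, inequality \eqref{good1} and Lemma \ref{brackets}(ii) bound the first factor by
\[
\exp\Bigl(\delta^2k_i+\beta+\kappa k_i\int_{s_i}^{s_{i+1}}u^2\,ds\Bigr)
\le Ce^\beta\exp\bigl((\kappa\delta u_i^2+C\delta^2)\ell_i\bigr).
\]
Also $\sup_s\ell_s\le\sum_i(\ell_i+\osc_i)$. The variable under the expectation is thus at most $(Ce^\beta)^N\prod_{i<N}V_i$, where
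\[
V_i=\cE_i\Bigl(\int u\,dM^{I;K_i,\infty}\Bigr)\,\cE_i\Bigl(\int u\,dM^{J;K,\infty}\Bigr)
\exp\bigl((\kappa\delta u_i^2+C\delta^2)\ell_i+\delta^2\osc_i\bigr).
\]

We claim that, for small $\delta$ and all $w\in[0,d]$,
\begin{equation}\label{step}
\E\bigl[V_i\,e^{w\ell_{i+1}}\mid\F_{s_i}\bigr]\le C\exp\bigl((w+\delta\, b(s_i,w)+C_0\delta^2)\ell_i\bigr),
\end{equation}
with $C_0$ depending only on $d,p,t$. By Lemma \ref{brackets}(i),
\[
e^{w\ell_{i+1}}\le Ce^{w\ell_i}\,\cE_i(-wM^R)\exp\Bigl(\kappa(w^2-dw)\int_{s_i}^{s_{i+1}}\ell_s\,ds\Bigr).
\]
We now have a product of three stochastic exponentials. It equals the exponential $\mathcal D_i$ of the sum of the three martingales, multiplied by the exponential of their three mutual brackets.

Any two of the pairs $I,J,R$ together contain $x$ and $x'$. So the diameter in Lemma \ref{brackets}(iii) is at least $\rho^R_s\geq e^{-\ell_s}$. Since $K_i\ge\ell_i$, we obtain on $[s_i,s_{i+1}]$
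\begin{align*}
|\la M^{I;K_i,\infty},M^{J;K,\infty}\ra'|+|\la M^{I;K_i,\infty},M^R\ra'|&\le C(1+\osc_i),\\
|\la M^{J;K,\infty},M^R\ra'|&\le2\kappa\ell_s+C.
\end{align*}
The last bracket enters with the coefficient $-uw$. We replace $\ell_s$ by $\ell_i$ and $u(s)$ by $u_i$, and use $u_i^2+w^2-dw+2u_iw=b(s_i,w)/\kappa$. This gives
\[
V_i\,e^{w\ell_{i+1}}\le C\,\mathcal D_i\exp\bigl((w+\delta\, b(s_i,w)+C\delta^2)\ell_i+C\delta\osc_i\bigr).
\]
Change the conditional probability by the density $\mathcal D_i$. The additional drift of $\ell$ is a sum of brackets with $M^R$, so it is bounded by $C(1+\ell)$. Lemma \ref{oscillation} applies under the new probability. It bounds the conditional mean of $e^{C\delta\osc_i}$ by $Ce^{C\delta^2\ell_i}$, and \eqref{step} follows.

Define $w_N=0$ and
\[
w_i=w_{i+1}+\delta\, b(s_i,w_{i+1})+C_0\delta^2 .
\]
As $\delta\to0$, this Euler scheme converges uniformly to the solution in Lemma \ref{second-riccati}. It stays nonnegative when $a\delta\le1$. Hence all $w_i$ lie in $[0,d)$ for small $\delta$. We fix such a $\delta$ and apply \eqref{step} for $i=N-1,\dots,0$.
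\end{proof}

\begin{rem}\rm
Without the truncation, the same computation would double the terms $u^2$ and $2uw$ in $b$. The invariant region used in Lemma \ref{second-riccati} would then be lost.
\end{rem}

Let $m_n$ be the uniform probability on the annulus $A_n=\{e^{-n-1}<|z|\le e^{-n}\}$, $n\geq0$. Consider the random measure
\[
\mu_n(dx,dz)=Y^{(x,x+z)}\,dx\,m_n(dz).
\]

\begin{lem}\label{concentration}
Fix a side length and $\varepsilon'>0$. The parameters $\beta,K,\beta'$ can be chosen so that, for every cube $U$ of this side length and every $n$,
\[
\PP\bigl(\mu_n(U\times A_n)<\tfrac23|U|\bigr)\le\varepsilon'.
\]
\end{lem}
\begin{proof}
Put $\eta=\varepsilon'/27$, and choose $\beta$ as in Lemma \ref{first-moment}. Let $I,J,R$ be as in Lemma \ref{second-moment}, and let $\lambda>0$.

On the event $\{\sup_s\ell_s^R\le\lambda\}$ we have $\rho^R\ge e^{-\lambda}$. The second bound in Lemma \ref{brackets}(iii) then gives
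\[
Z^IZ^J\le\cE\Bigl(\int u\,d(M^{I;K,\infty}+M^{J;K,\infty})\Bigr)_t\exp\bigl(Ce^{(\lambda-K)/2}\bigr).
\]
On the complementary event we use Lemma \ref{second-moment}. Altogether,
\[
\E[Y^IY^J]\le\exp\bigl(Ce^{(\lambda-K)/2}\bigr)+C_\beta\, e^{-\delta^2\lambda}\,(1+|x-x'|^{-2})^{w_0/2}.
\]
The last function is integrable over $U\times U$, because $w_0<d$.

Choose first $\lambda$ and then $K$ so large that $S=\mu_n(U\times A_n)$ satisfies $\E S^2\le(1+\eta)|U|^2$ for every $n$. Then choose $\beta'$ so that $\E S\ge(1-\eta)|U|$. It follows that $\E(S-|U|)^2\le3\eta|U|^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Divergence at the threshold}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Fix a Borel representative of $f$, and put $g=f\circ\Phi_t$. By Lemmas \ref{reversal} and \ref{mean}, it suffices to prove that $[g]_{\gamma/p,p}^p=\sum_nT_n$ is almost surely infinite, where
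\[
T_n=\int_{A_n}\|D_zg\|_p^p\,|z|^{-d-\gamma}\,dz .
\]

Let $\varepsilon>0$. The set $\{\nabla f\ne0\}$ has positive measure. By the Lebesgue density theorem, there is a ball $B$ with $|B\cap\{\nabla f=0\}|<\varepsilon|B|$. As $r\to0$, the quotient $r^{-1}D_{r\omega}f(y)$ converges to $\omega\cdot\nabla f(y)$ in $L^p(\R^d\times S^{d-1})$. Hence there are $c,r_0>0$ such that
\begin{equation}\label{flat}
\frac1{|S^{d-1}|}\int_{S^{d-1}}\bigl|\{y\in B:\ |D_{r\omega}f(y)|<cr\}\bigr|\,d\omega\le3\varepsilon|B|
\qquad(0<r\le r_0).
\end{equation}

The random set $O=\Phi_t^{-1}(B)$ is bounded and open, and $|O|=|B|$. We can therefore fix a finite deterministic grid of congruent cubes such that, with probability at least $1-\varepsilon$, the cubes contained in $O$ have total volume at least $\frac34|B|$. Apply Lemma \ref{concentration} with $\varepsilon'$ equal to $\varepsilon$ divided by the number of cubes. For every $n$,
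\begin{equation}\label{mass}
\PP\bigl(\mu_n(O\times A_n)\ge\tfrac12|B|\bigr)\ge1-2\varepsilon .
\end{equation}

The map $\Phi_t$ is uniformly continuous on bounded sets. So for large $n$, with probability at least $1-\varepsilon$, all pairs $I=(x,x+z)$ with $x\in O$ and $z\in A_n$ satisfy $\rho_t^I\le r_0$.

Call such a pair \emph{flat} if $\rho_t^I\le r_0$ and $|D_zg(x)|<c\rho_t^I$. Under the probability $Z^{(0,z)}\,d\PP\,m_n(dz)$, the law of $z_t^{(0,z)}$ is rotation invariant. Using $Y^I\le Z^I$, \eqref{shift} and \eqref{flat}, we see that the expected $\mu_n$-mass of the flat pairs is at most $3\varepsilon|B|$. This mass thus exceeds $\frac14|B|$ with probability at most $12\varepsilon$.

We combine these facts with \eqref{mass}. For each large $n$, with probability at least $1-15\varepsilon$, the pairs satisfying $|D_zg(x)|\ge c\rho_t^I$ have $\mu_n$-mass at least $\frac14|B|$. For these pairs, \eqref{domination} gives
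\[
Y^I\le C_{K,\beta'}\,c^{-p}\,|D_zg(x)|^p\,|z|^{-\gamma}.
\]
The density of $m_n$ is at most $C|z|^{-d}$. Consequently there is $c'>0$, independent of $n$, such that $\PP(T_n\ge c')\ge1-15\varepsilon$ for all large $n$.

By Fatou's lemma, $T_n\ge c'$ for infinitely many $n$ with probability at least $1-15\varepsilon$. Since $\varepsilon$ was arbitrary, $\sum_nT_n=\infty$ almost surely.
\end{proof}

\section{The H\"older exponent of the flow}

Define $t_*$ by $e^{at_*}=4-2\sqrt2$, and put
\[
h(t)=\begin{cases}
e^{-at}\bigl(1-\sqrt{e^{at}-1}\,\bigr)^2, & 0<t\le t_*,\\[2pt]
h(t_*)\,e^{-(3+2\sqrt2)\,a(t-t_*)}, & t>t_*.
\end{cases}
\]
For an open ball $U$, let $H(t,U)$ be the supremum of the exponents $\alpha\le1$ for which $\Phi_t$ is $\alpha$-H\"older on $U$.

\begin{thm}\label{holder}
Let $t>0$. Almost surely, for every ball $U$,
\[
h(t)\le H(t,U)\le\frac{e^{at}}{(2e^{at}-1)^2}.
\]
If $at<1/4$, then also
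\[
H(t,U)\le e^{at}\Bigl(1+\frac{e^{at}-1}{\sqrt{at}}\Bigr)^{-2}.
\]
In particular, $H(t,U)=1-2\sqrt{at}+O(t)$ as $t\to0$, with a deterministic bound on the error. The same statements hold for $\Phi_t^{-1}$.
\end{thm}
\begin{proof}
\emph{Lower bound.} Let $0<q\le p$ and $p\geq1$. Say that a continuous random function has type $(p,q)$ if it belongs almost surely to $W^{\sigma,p}$ for all $\sigma<q/p$. We call $(q-d)/p$ the index of this type. We use two rules.

\begin{enumerate}
\item[(A)] If $g$ has type $(p,q)$ and is independent of $\Phi_{r,s}$, then $g\circ\Phi_{r,s}$ has type $(p,\gamma_{s-r}(q))$. This follows from Lemma \ref{mean}(i), applied conditionally on $g$.
\item[(B)] Suppose $g$ has type $(p,q)$ with $q>d$. Then for every $q'\ge q$ it has the type $(p',q')$ with the same index. It is also H\"older continuous with every exponent below this index. These are the Sobolev embeddings \cite[\S2.7.1]{Tr}.
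\end{enumerate}

A function $f\in C_c^\infty$ has type $(p,p)$ for every $p$. Let $t\le t_*$ and $y=\sqrt{e^{at}-1}\in(0,1)$. Choose $p$ by $d/p=(1+y)e^{-at}-1$. Then $\gamma_t(p)=d/y$. By (A), the function $f\circ\Phi_t$ has type $(p,d/y)$, whose index is $e^{-at}(1-y)^2=h(t)$. At $t=t_*$, the value of $d/y$ is $q_*=(1+\sqrt2)d$.

Now let $t>t_*$. We start from $f\circ\Phi_{t-t_*,t}$, which has a type $(p,q_*)$ of index $h(t_*)$. Divide $[0,t-t_*]$ into intervals of small length $\delta$, and compose with the corresponding flows, latest first. After each use of (A), we use (B) to restore the second parameter to $q_*$. Each step multiplies the index by
\[
\frac{\gamma_\delta(q_*)-d}{q_*-d}
=1-\kappa\delta\,\frac{q_*(q_*+d)}{q_*-d}+O(\delta^2)
=1-(3+2\sqrt2)\,a\delta+O(\delta^2).
\]
Letting $\delta\to0$ along a sequence, we find that $f\circ\Phi_t$ is H\"older continuous with every exponent below $h(t)$. Apply this to the coordinate functions multiplied by a sequence of cutoffs. The lower bound follows.

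\emph{Upper bound.} Let $p>1$ satisfy \eqref{range}. Fix a countable family of nonzero functions in $C_c^\infty$ such that every open ball contains the support of one of them. Almost surely, Theorem \ref{sobolev} holds for $f\circ\Phi_t$ for all $f$ in the family. So does the regularity given by Lemma \ref{mean} for all rational $p'\in[1,p)$.

Suppose that $\Phi_t$ is $\alpha$-H\"older on $U$. Choose $f$ in the family with support in $\Phi_t(U)$. Then $g=f\circ\Phi_t$ is $\alpha$-H\"older on $\R^d$, and
\[
\|D_zg\|_p^p\le C|z|^{\alpha(p-p')}\|D_zg\|_{p'}^{p'}.
\]
Thus $[g]_{\sigma,p}<\infty$ whenever $\sigma p<\gamma_t(p')+\alpha(p-p')$. Theorem \ref{sobolev} forces $\gamma_t(p')+\alpha(p-p')\le\gamma_t(p)$. Letting $p'\uparrow p$, we obtain
\[
\alpha\le\partial_p\gamma_t(p)=e^{at}\Bigl(e^{at}+\frac pd\,(e^{at}-1)\Bigr)^{-2}.
\]
The choice $p=d$ gives the first upper bound. If $at<1/4$, we let $p$ increase to $d\bigl((at)^{-1/2}-1\bigr)$ along a sequence, which gives the second.

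Both this second bound and $h(t)$ equal $1-2\sqrt{at}+O(t)$. The statement about $\Phi_t^{-1}$ follows from Lemma \ref{reversal}.
\end{proof}

\begin{cor}\label{freeze}
Fix $t>0$ and a nonzero $f\in C_c^\infty$. For all sufficiently large $p$, the interval $\gamma_t(p)/p\le\sigma<h(t)$ is nonempty. For every $\sigma$ in it,
\[
\theta_t\in W^{\sigma,p}\ \text{ almost surely},\qquad \E[\theta_t]_{\sigma,p}^p=\infty .
\]
\end{cor}
\begin{proof}
We have $\gamma_t(p)<d/(e^{at}-1)$, so $\gamma_t(p)/p\to0$ as $p\to\infty$. The function $\theta_t$ has compact support. By Theorem \ref{holder}, it is H\"older continuous with some exponent greater than $\sigma$, so it lies in $W^{\sigma,p}$. The mean is infinite by Lemma \ref{mean}(ii).
\end{proof}

\section{Appendix}

\subsection{Covariances of the frequency bands}

\begin{proof}[Proof of Lemma \ref{brackets}]
For unit vectors $\tau,\tau',v,v'$, put
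\[
S(y)=(2\pi)^{-d/2}\int_{S^{d-1}}(\omega\cdot\tau)(\omega\cdot\tau')\,(v\cdot P_\omega v')\cos(\omega\cdot y)\,d\omega .
\]
Clearly $|S(y)-S(0)|\le C|y|$. Since $d\ge2$, the decay of Fourier transforms of smooth densities on the sphere \cite[Ch.~VIII]{St} gives $|S(y)|\le C|y|^{-1/2}$.

The spherical means of $\omega_1^2$ and $\omega_1^4$ are $1/d$ and $3/(d(d+2))$. They yield the following values.
\begin{itemize}
\item If $\tau=\tau'=v=v'$, then $S(0)=2\kappa$.
\item If $v=\tau$ and $v'=\tau'$, then $|S(0)|\le2\kappa$, by the Cauchy--Schwarz inequality.
\item If $\tau=\tau'$, the sum of $S(0)$ over $v=v'$ in an orthonormal basis is $2\kappa(d+2)$.
\end{itemize}

Let $0\le j<k<\infty$. The covariance per unit time of $v\cdot\partial_\tau W^{j,k}(x)$ and $v'\cdot\partial_{\tau'}W^{j,k}(0)$ is
\[
\Lambda(x)=\int_{e^j}^{e^k}\frac{r^{d+1}}{(1+r^2)^{(d+2)/2}}\,S(rx)\,dr .
\]
The radial factor is at most $1/r$, and equals $1/r+O(r^{-3})$. Splitting the integral at $r=1/|x|$, we get
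\begin{equation}\label{Lambda}
\Lambda(x)=S(0)\bigl(\min\{k,\log(1/|x|)\}-j\bigr)_++O(1),\qquad
|\Lambda(x)|\le C(e^j|x|)^{-1/2}.
\end{equation}
The band $|\xi|\le1$ contributes only $O(1)$ to such covariances.

An increment of $W^{j,k}$, divided by the length of the segment, is the average of a derivative along that segment. So the covariance of two normalized increments is the average of $\Lambda(x_1-x_2)$, with $x_1$ and $x_2$ uniform on the two segments. Covariances of increments converge as $k\to\infty$, so the resulting estimates also hold for $k=\infty$.

(i) Take the two segments equal, and put $L=\log_+(1/\rho)$. The average of $\log_+(1/|x_1-x_2|)$ is $L+O(1)$. Hence the covariance matrix of $dz$ has longitudinal part $\rho^2(2\kappa L+O(1))\,ds$ and trace $\rho^2(2\kappa(d+2)L+O(1))\,ds$. By It\^o's formula,
\[
d\log\rho=\rho^{-2}z\cdot dz+(\kappa dL+O(1))\,ds,\qquad \la\log\rho\ra'=2\kappa L+O(1).
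\]
As a function of $\log\rho$, the quantity $\ell$ has first derivative $-(1+\rho^2)^{-1}$ and second derivative $2\rho^2(1+\rho^2)^{-2}$. Since $\rho^2L$ and $\ell-L$ are bounded, (i) follows.

(ii) When all four unit vectors coincide, $|S(y)|\le S(0)=2\kappa$. Thus $|\Lambda|\le2\kappa(k-j)$, which gives both bounds.

(iii) Let $\Delta$ be the diameter of the union of the two segments. We claim that the average of $|x_1-x_2|^{-1/2}$ is at most $C\Delta^{-1/2}$. If both segments have length at most $\Delta/4$, then $|x_1-x_2|\ge\Delta/2$. Otherwise we integrate first along the longer segment. This proves the claim, and with \eqref{Lambda} it gives the second bound in (iii).

For the first bound, note that $|x_1-x_2|\le\Delta$, and so
\[
\bigl(\log(1/|x_1-x_2|)-j\bigr)_+\le(\log(1/\Delta)-j)_++2\bigl(\Delta/|x_1-x_2|\bigr)^{1/2}.
\]
We average this inequality and use $|S(0)|\le2\kappa$. The factors $(1+\rho^2)^{-1}$ in the definition of $M$ are at most one.
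\end{proof}

\subsection{The law of the inverse flow}

\begin{proof}[Proof of Lemma \ref{reversal}]
Let $\Phi^k$ be the flow of the smooth field $W^{-\infty,k}$. It consists of volume-preserving diffeomorphisms, and its It\^o and Stratonovich equations coincide. The inverse of $\Phi_t^k$ is the time-$t$ map of the noise reversed in time and in sign \cite[Ch.~4]{Ku}. This noise has the same law as the original one. Hence $(\Phi_t^k)^{-1}$ and $\Phi_t^k$ have the same law.

Put $e_k(s)=\E|\Phi_s(x)-\Phi_s^k(x)|^2$, and let $\phi(r)=r\log(e+1/r)$, which is increasing and concave. We have $\tr(Q(0)-Q(z))\le C\phi(|z|^2)$, and the same bound holds for the truncated covariance. It\^o's isometry and Jensen's inequality give
\[
e_k(s)\le\epsilon_ks+C\int_0^s\phi(e_k(r))\,dr,\qquad \epsilon_k=\E|W_1^{k,\infty}(0)|^2\to0 .
\]
Since $\int_0^1dr/\phi(r)=\infty$, Osgood's lemma shows that $e_k(t)\to0$.

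Let $\varphi,\psi\in C_c(\R^d)$. It follows that $\int\varphi\,(\psi\circ\Phi_t^k)\to\int\varphi\,(\psi\circ\Phi_t)$ in probability. By preservation of volume, we also have, in probability,
\[
\int\varphi\,(\psi\circ(\Phi_t^k)^{-1})=\int(\varphi\circ\Phi_t^k)\,\psi
\ \longrightarrow\ \int(\varphi\circ\Phi_t)\,\psi=\int\varphi\,(\psi\circ\Phi_t^{-1}).
\]
The joint laws of these integrals determine the law of a continuous random map, so the lemma follows.
\end{proof}

\end{document}
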